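# A short proof of global existence for the semilinear generalized Tricomi equation above the critical exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of He, Witt and Yin on global small solutions of the semilinear generalized Tricomi equation for $p_{\rm crit}<p<p_{\rm conf}$, with the full range of weights. In hyperbolic coordinates the Tricomi operator becomes a wave operator with a static nonnegative potential. Its propagator is Lipschitz in time on $L^2$, and its kernel is a fractional derivative of a bounded function. One mollification turns these two facts into a dispersive estimate. The weighted Strichartz estimate then follows from the decay of the Riemann function and the inequalities of Hölder and Young.

## 1. Introduction

Let $L=\partial_t^2-t^m\Delta$ on $[0,\infty)\times\mathbb R^n$, and let $\phi(t)=\frac2{m+2}t^{(m+2)/2}$. As in [5], we consider

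$$Lu=\mathcal N(t,u):=(1-\chi(t))F_p(u)+\chi(t)|u|^p,\qquad (u,\partial_tu)|_{t=0}=\varepsilon(u_0,u_1).\tag{1}$$

The assumptions are:

- $u_0,u_1\in C_0^\infty(\{|x|<M-1\})$ for some $M>1$;
- $\chi$ is smooth, with $\chi=0$ for $t\le T_0/2$ and $\chi=1$ for $t\ge T_0$, where $T_0>0$;
- $F_p$ is smooth and $|F_p(u)|\le C(1+|u|)^{p-1}|u|$.

Let $p_{\rm crit}>1$ be the positive root of

$$\Big((m+2)\frac n2-1\Big)p^2+\Big((m+2)\Big(1-\frac n2\Big)-3\Big)p-(m+2)=0,\tag{2}$$

and put

$$p_{\rm conf}=\frac{(m+2)n+6}{(m+2)n-2},\qquad \gamma_q=\frac{(m+2)n-2}{2(m+2)}-\frac{(m+2)n-m}{(m+2)q}.$$

The left side of (2) equals $(m+2)\big(p(p+1)\gamma_{p+1}-1\big)$. Thus $p>p_{\rm crit}$ means that $\gamma_{p+1}>\frac1{p(p+1)}$.

**Theorem 1.** *Let $n\ge2$, $m>0$ and $p_{\rm crit}<p<\frac{n+3}{n-1}$. For all sufficiently small $\varepsilon>0$, problem (1) has a global weak solution $u$ such that*

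$$\big(1+|\phi(t)^2-|x|^2|\big)^\gamma u\in L^{p+1}(\mathbb R^{1+n}_+)$$

*for every $\gamma$ with*

$$0\le\gamma<\gamma_{p+1}=\frac{((m+2)n-2)p-((m+2)n+2)}{2(m+2)(p+1)}+\frac m{(m+2)(p+1)}.$$

Since $p_{\rm conf}<\frac{n+3}{n-1}$, this contains [5, Theorem 1.1]. That theorem is the case $n\ge3$, $m\in\mathbb N$, $p<p_{\rm conf}$ and $\gamma>\frac1{p(p+1)}$. We need neither smallness of $T_0$ nor a growth condition on $F_p'$.

Write $L^{-1}F$ for the solution of $Lw=F$ with zero data, and $q'=q/(q-1)$. Theorem 1 rests on one linear estimate.

**Theorem 2.** *Let $n\ge2$, $m>0$, $2<q<\frac{2(n+1)}{n-1}$ and $\theta>0$. Put $Q=\phi(t)^2-|x|^2$ and $\mathcal C=\{|x|<\phi(t)\}$. For $F\in C_0^\infty(\mathcal C)$,*

$$\|Q^{\gamma_q-\theta}L^{-1}F\|_{L^q(\mathcal C)}\le C\,\|Q^{1/q-\theta}F\|_{L^{q'}(\mathcal C)}.\tag{3}$$

### Previous work

Yagdjian [11] obtained global existence and blow-up in ranges of $p$ that left a gap. He, Witt and Yin proved blow-up for $1<p<p_{\rm crit}$ and treated $p\ge p_{\rm conf}$ in [4]. They treated $p_{\rm crit}<p<p_{\rm conf}$ in [5].

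The proof in [5] adapts the method of Georgiev, Lindblad and Sogge [2]. It establishes a homogeneous estimate and two endpoint inhomogeneous estimates for Fourier integral operators. Each endpoint requires dyadic decompositions in two times and two distances to the cone, followed by several cases. The argument also uses analytic interpolation, lemmas from [2], and the Strichartz estimates of [4]. He, Sun and Zhang [3] extended this method to $n\ge2$, real $m>0$ and nonlinearities $t^\alpha|u|^p$, with data at a positive time. I know of no other method that covers the range of [5].

For the ordinary wave equation, Tataru [9] simplified [2] by passing to hyperbolic space and proving a dispersive estimate there. See [8, 10] for other proofs of such estimates.

### What is new

The main contribution is the proof. I take the hyperbolic coordinates from Tataru, but his dispersive estimate does not apply, because the Tricomi operator produces a potential. Lemmas 3–5 prove the required estimate directly, including an extra decay that accounts for the dependence of $p_{\rm crit}$ on $m$. The argument needs no stationary phase, Littlewood–Paley theory, analytic families of operators or separate homogeneous estimate. It quotes no dispersive or Strichartz estimate.

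Estimate (3) is also stronger than the corresponding estimates in [5], and in [3] with $\alpha=0$. Those have an exponent larger than $1/q$ on the right, whereas (3) is scale invariant.

The hypergeometric fundamental solution in Section 2 is classical (see [1, 12]), and we verify the form we use. The covering by translated cones in Lemma 6 comes from [5].

### Notation

Throughout, $2<q<\frac{2(n+1)}{n-1}$, and

$$a=\frac m{2(m+2)}\in\Big(0,\frac12\Big),\qquad \ell=\frac{n-1}2,\qquad \sigma=\ell\Big(1-\frac2q\Big),\qquad \kappa=a\Big(1+\frac2q\Big).$$

Then

$$\sigma<\frac2q,\qquad \gamma_q=\sigma+\kappa-\frac1q,\qquad \frac{n+1}q-\ell=\frac2q-\sigma.\tag{4}$$

We write $\|\cdot\|_{q'\to q}$ for the operator norm from $L^{q'}$ to $L^q$.

## 2. The fundamental solution

Put $\tau=\phi(t)$, $W=t^{m/4}w$ and $G=t^{-3m/4}F$. Here $t^{m/4}$ is a constant multiple of $\tau^a$. Since $L=t^m(\partial_\tau^2+2a\tau^{-1}\partial_\tau-\Delta)$, the equation $Lw=F$ becomes

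$$\big(\partial_\tau^2-\Delta+a(1-a)\tau^{-2}\big)W=G.\tag{5}$$

### The Riemann function

Let $R(z)=0$ for $z<0$. For $z\ge0$, define $R$ by Euler's integral:

$$R(z)={}_2F_1(a,1-a;1;-z)=\frac{\sin\pi a}\pi\int_0^1\mu^{-a}(1-\mu)^{a-1}(1+\mu z)^{-a}\,d\mu .$$

Then $R(0)=1$, and the hypergeometric equation reads

$$z(1+z)R''+(1+2z)R'+a(1-a)R=0\qquad(z>0).$$

Since $2a<1$, the integral gives

$$0\le R\le1,\qquad |R^{(j)}(z)|\le C_jz^{-a-j}\quad(z>0,\ j\ge0).\tag{6}$$

For $0<s\le\tau$, set

$$E(\tau,s,\lambda)=\int_0^{\tau-s}R(z)\cos(\lambda\varrho)\,d\varrho,\qquad z=\frac{(\tau-s)^2-\varrho^2}{4\tau s}.$$

One computes $\tau^2(z_\tau^2-z_\varrho^2)=z(1+z)$ and $\tau^2(z_{\tau\tau}-z_{\varrho\varrho})=1+2z$. Hence $\partial_\tau^2-\partial_\varrho^2+a(1-a)\tau^{-2}$ annihilates $R(z)$ in $0\le\varrho<\tau-s$. Also, $R(z)$ is even in $\varrho$ and equals $1$ on the line $\varrho=\tau-s$. Differentiating twice and integrating by parts, we get

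$$E_{\tau\tau}+\big(\lambda^2+a(1-a)\tau^{-2}\big)E=\cos(\lambda(\tau-s))\,(\partial_\tau+\partial_\varrho)[R(z)]\big|_{\varrho=\tau-s}=0.$$

At $\tau=s$ we have $E=0$ and $E_\tau=1$. So for $G\in C_0^\infty(\{\tau>0\})$, the forward solution of (5) is

$$\widehat W(\tau,\xi)=\int_0^\tau E(\tau,s,|\xi|)\,\widehat G(s,\xi)\,ds.\tag{7}$$

In the original variables, the multiplier is $(tt')^{-m/4}E(\phi(t),\phi(t'),|\xi|)$. Since $R\ge0$, its modulus is largest at $\xi=0$. There it is the Duhamel kernel $t-t'$ of $\partial_t^2$. Thus for every real $\nu$,

$$\|L^{-1}F(t)\|_{H^\nu}\le\int_0^t(t-t')\|F(t')\|_{H^\nu}\,dt'.\tag{8}$$

By density, this defines $L^{-1}$ on $L^1_{\rm loc}([0,\infty);H^\nu)$.

### The kernel in $n$ dimensions

Let $D^\ell$ be the Riemann–Liouville derivative, that is, convolution with the homogeneous distribution $z_+^{-\ell-1}/\Gamma(-\ell)$. For odd $n$ it is simply $(d/dz)^\ell$. On distributions with support bounded below, it inverts convolution with $z_+^{\ell-1}/\Gamma(\ell)$. If $f$ is smooth and supported in $[0,\infty)$, polar coordinates therefore give

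$$\int_{\mathbb R^{n-1}}(D^\ell f)(z-|x_\perp|^2)\,dx_\perp=\pi^\ell f(z).\tag{9}$$

Put $k=\frac12\pi^{-\ell}D^\ell R$. This distribution is supported in $[0,\infty)$ and is smooth on $(0,\infty)$, where

$$|k(z)|\le Cz^{-\ell-a}.\tag{10}$$

Indeed, by (6) the functions $\lambda^aR(\lambda\,\cdot)$, $\lambda>0$, are uniformly bounded in $L^1(0,2)$ and in each $C^j[\frac12,2]$. The kernel of $D^\ell$ is supported in $[0,\infty)$ and smooth away from $0$. Hence $D^\ell[\lambda^aR(\lambda\,\cdot)](1)=\lambda^{a+\ell}(D^\ell R)(\lambda)$ is bounded, which is (10).

Choose smooth functions $R_j$, supported in $(0,\infty)$, with $0\le R_j\le1$ and $R_j\to R$ almost everywhere. Put $k_j=\frac12\pi^{-\ell}D^\ell R_j$. Then, pointwise,

$$W(\tau,x)=\lim_{j\to\infty}\int_0^\tau\!\!\int_{\mathbb R^n}(4\tau s)^{-\ell}\,k_j\Big(\frac{(\tau-s)^2-|x-x'|^2}{4\tau s}\Big)G(s,x')\,dx'\,ds.\tag{11}$$

To see this, take the spatial Fourier transform of the kernel, integrating first over the directions orthogonal to $\xi$. By (9), the result is $E(\tau,s,|\xi|)$ with $R_j$ in place of $R$. Now (11) follows from (7) by dominated convergence.

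Formula (11) also gives finite propagation speed: a source at $(t',x')$ affects only points with $|x-x'|\le\phi(t)-\phi(t')$.

## 3. Proof of Theorem 2

Let $\mathbb H=\{\omega=(\omega_0,\bar\omega):\omega_0=\sqrt{1+|\bar\omega|^2}\}$ be $n$-dimensional hyperbolic space, with measure $d\omega=d\bar\omega/\omega_0$. In the cone $|x|<\tau$, write $(\tau,x)=e^\alpha\omega$. Then

$$Q=e^{2\alpha},\qquad d\tau\,dx=e^{(n+1)\alpha}d\alpha\,d\omega,\qquad \partial_\tau^2-\Delta=e^{-2\alpha}(\partial_\alpha^2+2\ell\partial_\alpha-\Delta_{\mathbb H}).$$

With $\widetilde W=e^{\ell\alpha}W$ and $\widetilde G=e^{(\ell+2)\alpha}G$, equation (5) becomes

$$(\partial_\alpha^2+\mathcal H)\widetilde W=\widetilde G,\qquad \mathcal H=-\Delta_{\mathbb H}-\ell^2+a(1-a)\omega_0^{-2}.$$

The potential is bounded, nonnegative and independent of $\alpha$. The operator $-\Delta_{\mathbb H}$ is self-adjoint and satisfies $-\Delta_{\mathbb H}\ge\ell^2$ (see [7]). So $\mathcal H$ is self-adjoint and nonnegative on $L^2(\mathbb H)$. By the spectral theorem, $S(r)=\sin(r\sqrt{\mathcal H})/\sqrt{\mathcal H}$ satisfies

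$$S(0)=0,\qquad \|S(r)-S(r')\|_{2\to2}\le|r-r'|.\tag{12}$$

Suppose $G$ is smooth and compactly supported in the open cone. Then $W$ is smooth and supported in $\{\tau-|x|\ge c\}$ for some $c>0$. This set meets each region $\{\alpha\le\alpha_0\}$ in a compact subset of the cone. Duhamel's formula therefore applies:

$$\widetilde W(\alpha)=\int_{-\infty}^\alpha S(\alpha-\beta)\widetilde G(\beta)\,d\beta.\tag{13}$$

It is convenient to use $y=\cosh r$ as the time variable. Define $V(\cosh r)=S(r)$ for $r\ge0$. For $\psi\in C_0^\infty(1,\infty)$, put

$$V_\psi=\int\psi(y)V(y)\,dy.$$

Let $D_*^\ell$ be the transpose of $D^\ell$. The function $D_*^\ell\psi$ is smooth and $O(|y|^{-\ell-1})$ at infinity, so it is integrable.

**Lemma 3.** *The operator $V_\psi$ has an integral kernel $K_\psi$ with the following bounds.*

*(a) For all $\omega,\omega'$, we have $|K_\psi(\omega,\omega')|\le C\|D_*^\ell\psi\|_{L^1(\mathbb R)}$.*

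*(b) If $\operatorname{supp}\psi\subset[y_0,\infty)$ and $4\omega_0\omega_0'\le y_0$, then*

$$|K_\psi(\omega,\omega')|\le C(\omega_0\omega_0')^a\,y_0^{-\ell-a}\,\|\psi\|_{L^1}.$$

*Proof.* Put $N=2\omega_0\omega_0'$ and $b=\omega_0\omega_0'-\bar\omega\cdot\bar\omega'$, so that $1\le b\le N$. For $(\tau,x)=\omega$ and $(s,x')=e^\beta\omega'$,

$$4\tau s=2Ne^\beta,\qquad \frac{(\tau-s)^2-|x-x'|^2}{4\tau s}=\frac{\cosh\beta-b}N,\qquad G\,ds\,dx'=e^{\ell\beta}\,\widetilde G\,d\beta\,d\omega'.$$

Given $g\in C_0^\infty(\mathbb H)$, take

$$\widetilde G(\beta,\omega')=\mathbf 1_{\beta<0}\,\psi(\cosh\beta)\,|\sinh\beta|\,g(\omega').$$

By (13), $\widetilde W(0)=V_\psi g$.

Now compute $\widetilde W(0)$ from (11). The integrand vanishes unless the two points are timelike separated. In that case $\beta<0$ forces $s<\tau$, because $Q$ increases along future timelike directions in the cone. So the restriction $s<\tau$ can be dropped. Substitute $y=\cosh\beta$, and use

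$$N^{-\ell}k_j\Big(\frac{y-b}N\Big)=\tfrac12\pi^{-\ell}D_y^\ell\Big[R_j\Big(\frac{y-b}N\Big)\Big].$$

Moving $D^\ell$ onto $\psi$ and letting $j\to\infty$ by dominated convergence, we obtain

$$K_\psi(\omega,\omega')=\tfrac12(2\pi)^{-\ell}\int R\Big(\frac{y-b}N\Big)D_*^\ell\psi(y)\,dy=(2N)^{-\ell}\Big\langle k\Big(\frac{\cdot-b}N\Big),\psi\Big\rangle.$$

The first expression and $0\le R\le1$ give (a). In case (b), we have $b\le N\le y_0/2$, so $(y-b)/N\ge y_0/(2N)$ on the support of $\psi$. The second expression and (10) give (b). ∎

**Lemma 4.** *For $r>0$,*

$$\|S(r)\|_{q'\to q}\le Cr^{2/q}(r\sinh r)^{-\sigma}.$$

*Proof.* Fix a nonnegative $\eta\in C_0^\infty(0,1)$ with $\int\eta=1$. For $\delta>0$, let $S_\delta=V_\psi$, where

$$\psi(y)=\delta^{-1}\eta\big((y-\cosh r)/\delta\big).$$

By scaling, $\|D_*^\ell\psi\|_{L^1}=C\delta^{-\ell}$. The derivative of $\operatorname{arcosh}$ is at most $1/\sinh r$ on $[\cosh r,\infty)$. So Lemma 3(a) and (12) give

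$$\|S_\delta\|_{1\to\infty}\le C\delta^{-\ell},\qquad \|S_\delta-S(r)\|_{2\to2}\le\frac\delta{\sinh r}.\tag{14}$$

Let $\delta_j=2^{-j}r\sinh r$. Then, with convergence in the $L^2$ operator norm,

$$S(r)=S_{\delta_0}+\sum_{j\ge1}\big(S_{\delta_j}-S_{\delta_{j-1}}\big).$$

The $j$-th term has $L^1\to L^\infty$ norm at most $C\delta_j^{-\ell}$, and $L^2\to L^2$ norm at most $3\delta_j/\sinh r$. This includes $j=0$, since $\|S(r)\|_{2\to2}\le r$. By the Riesz–Thorin theorem, its $L^{q'}\to L^q$ norm is at most

$$C\delta_j^{2/q-\sigma}(\sinh r)^{-2/q}.$$

Since $\sigma<2/q$, these bounds form a convergent geometric series, and its sum gives the lemma. ∎

The change of variables introduces the weight $\omega_0^{-\kappa}$, which yields additional decay.

**Lemma 5.** *Let $J(r)=\|\omega_0^{-\kappa}S(r)\,\omega_0^{-\kappa}\|_{q'\to q}$. Then*

$$J(r)\le Cr^{2/q-2\sigma}\quad(0<r\le1),\qquad J(r)\le Cr^2e^{-(\sigma+\kappa)r}\quad(r\ge1).$$

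*Proof.* The first bound follows from Lemma 4, since $\omega_0\ge1$.

Let $r\ge1$ and $y_0=\cosh r$. Lemma 4 gives $\|S(r)\|_{q'\to q}\le Cry_0^{-\sigma}$. Split the input variable $\omega'$ into the $O(r)$ shells $A\le\omega_0'<2A$, where $A=1,2,4,\dots$ and $A\le y_0$, and a remainder on which $\omega_0'\ge y_0$. It suffices to bound the contribution of each piece by $Cry_0^{-\sigma-\kappa}$.

On the remainder, the weights supply the factor $y_0^{-\kappa}$. For a shell, they supply $Cy_0^{-\kappa}$ on the output region $\omega_0\ge y_0/(8A)$.

There remains the product region $\omega_0<y_0/(8A)$, $A\le\omega_0'<2A$. Here Lemma 3(b) bounds the kernel of $\omega_0^{-\kappa}S_\delta\,\omega_0^{-\kappa}$, uniformly in $\delta$, by

$$Cy_0^{-\ell-a}(\omega_0\omega_0')^{-2a/q}.$$

For every $\rho>0$,

$$\int_{\omega_0<\rho}\omega_0^{-2a}\,d\omega\le\int_{|\bar\omega|<\rho}|\bar\omega|^{-1-2a}\,d\bar\omega=C\rho^{2\ell-2a}.$$

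So the $L^q(d\omega\,d\omega')$ norm of the kernel on this region is at most

$$Cy_0^{-\ell-a+(2\ell-2a)/q}=Cy_0^{-\sigma-\kappa}.$$

By Hölder's inequality, this also bounds the $L^{q'}\to L^q$ norm. Let $\delta\to0$, using (14) and Fatou's lemma. ∎

*Proof of Theorem 2.* Up to constant factors, $dt=\tau^{-2a}d\tau$, $w=\tau^{-a}W$ and $F=\tau^{3a}G$. Also $a+2a/q=3a-2a/q'=\kappa$. The two norms in (3) are therefore constant multiples of

$$\|Q^{\gamma_q-\theta}\tau^{-\kappa}W\|_{L^q(d\tau\,dx)}\qquad\text{and}\qquad\|Q^{1/q-\theta}\tau^\kappa G\|_{L^{q'}(d\tau\,dx)}.$$

By (4), these equal

$$\|e^{(\sigma+\kappa-2\theta)\alpha}\omega_0^{-\kappa}\widetilde W\|_{L^q(d\alpha\,d\omega)}\qquad\text{and}\qquad\|e^{(\sigma+\kappa-2\theta)\alpha}\omega_0^{\kappa}\widetilde G\|_{L^{q'}(d\alpha\,d\omega)}.$$

By (13) and Young's inequality $L^{q/2}*L^{q'}\subset L^q$ in the variable $\alpha$, it suffices to show that

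$$e^{(\sigma+\kappa-2\theta)r}J(r)\in L^{q/2}(0,\infty).$$

By Lemma 5, the $(q/2)$-th power of this function is $O(r^{1-\sigma q})$ at zero and $O(r^qe^{-\theta qr})$ at infinity. It is integrable because $\sigma q<2$ and $\theta>0$. ∎

## 4. Proof of Theorem 1

Put $t_1=T_0/4$ and

$$\Omega=\{t\ge t_1,\ |x|\le\phi(t)+M-1\},\qquad \Lambda=(\phi(t)+M)^2-|x|^2.$$

On $\Omega$ we have $\Lambda\ge\phi(t)+M>1$. Let $X_\gamma$ and $Y$ be the Banach spaces of functions vanishing outside $\Omega$, with norms

$$\|v\|_{X_\gamma}=\|\Lambda^\gamma v\|_{L^q(\Omega)},\qquad \|F\|_Y=\|\Lambda^{1/q}F\|_{L^{q'}(\Omega)}.$$

**Lemma 6.** *For every $\gamma<\gamma_q$, the operator $L^{-1}:Y\to X_\gamma$ is bounded and compact.*

*Proof.* *Boundedness.* Let $\tau_1=\phi(t_1)$. Choose finitely many points $x_j$ such that every point of the ball $|x|\le M-1+\tau_1$ is within $\tau_1/2$ of one of them. If $(t,x)\in\Omega$, then $x$ is within $\phi(t)-\tau_1$ of that ball. So $\Omega$ is the union of the sets

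$$\Omega_j=\{(t,x)\in\Omega:\ \phi(t)-|x-x_j|\ge\tau_1/2\}.$$

On $\Omega_j$, for either choice of sign, the quantities $\phi(t)\pm|x-x_j|$ and $\phi(t)+M\pm|x|$ have positive lower bounds and differ by a bounded amount. Hence $\phi(t)^2-|x-x_j|^2$ is comparable to $\Lambda$ on $\Omega_j$.

Split $F$ into disjointly supported pieces $F_j$ vanishing outside $\Omega_j$. By finite propagation speed, $L^{-1}F_j$ also vanishes outside $\Omega_j$. Apply (3), translated by $x_j$, with $\theta=\gamma_q-\gamma$. The estimate extends to $F_j$ by truncation and mollification, using (8) and $L^{q'}\subset H^{-n}$. Since $\Lambda^{-\theta}\le1$, summing over $j$ proves boundedness.

*Compactness.* Boundedness for a slightly larger $\gamma$ shows that $\|\mathbf 1_{t>T}L^{-1}\|_{Y\to X_\gamma}\to0$ as $T\to\infty$. By causality, it remains to prove compactness from $L^{q'}$ to $L^q$ on the bounded set $\Omega\cap\{t\le T\}$.

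We use Krasnosel'skii's form of the Riesz–Thorin theorem [6]: an operator that is compact on $L^2$ and bounded from $L^{\tilde q'}$ to $L^{\tilde q}$, where $2<q<\tilde q<\infty$, is compact from $L^{q'}$ to $L^q$.

Since $L$ is strictly hyperbolic for $t\ge t_1$, the energy inequality bounds $L^{-1}F$ in $H^1((t_1,T)\times\mathbb R^n)$ by $C_T\|F\|_{L^2}$. Rellich's theorem gives compactness on $L^2$. The first part of the proof gives boundedness for any $\tilde q\in\big(q,\frac{2(n+1)}{n-1}\big)$. ∎

Now take $q=p+1$, which lies in $\big(2,\frac{2(n+1)}{n-1}\big)$, and put $X=X_{1/(pq)}$. Since $p>p_{\rm crit}$, we have $1/(pq)<\gamma_q$, so Lemma 6 applies to $X$.

**Step 1: the initial interval.** For $t\le T_0/2$ the nonlinearity is $F_p(u)$. Fix an integer $\nu>n/2+2$. The map $U\mapsto F_p(U)$ vanishes at $0$ and is Lipschitz on bounded subsets of $H^\nu$. By (8), for small $\varepsilon$, Picard iteration solves the Volterra equation

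$$U=\varepsilon(u_0+tu_1)+L^{-1}\big[F_p(U)+\varepsilon t^m\Delta(u_0+tu_1)\big]$$

in $C([0,T_0/2];H^\nu)$, with norm $O(\varepsilon)$. Thus $U$ solves (1) on this interval and is supported in $|x|\le\phi(t)+M-1$. The equation and Sobolev embedding give $|U|+|\partial_tU|\le C\varepsilon$.

Let $h=\zeta(t)U$, where $\zeta$ is smooth, equals $1$ for $t\le t_1$, and vanishes for $t\ge T_0/3$. Then $h$ has the required initial data, and $Lh=\mathcal N(t,h)$ for $t\le t_1$. Both $h$ and $Lh$ are $O(\varepsilon)$ in $L^\infty$ and are supported in a fixed compact set.

It therefore suffices to find $v\in X$ with

$$v=L^{-1}\big[\mathbf 1_\Omega\big(\mathcal N(t,h+v)-Lh\big)\big].\tag{15}$$

Then $u=h+v$ solves (1) in the sense of distributions and equals $U$ near $t=0$.

**Step 2: the linear part.** Write $\mathcal N(t,u)=Bu+\mathcal N_1(t,u)$, where

$$Bu=(1-\chi(t))F_p'(0)\,u.$$

The coefficient vanishes for $t\ge T_0$, so $B:X\to Y$ is bounded by Hölder's inequality. Hence $L^{-1}B$ is compact on $X$. If $v=L^{-1}Bv$, then (8) with $\nu=0$ and Gronwall's inequality give $v=0$. By the Fredholm alternative, $I-L^{-1}B$ is invertible on $X$.

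Thus (15) is equivalent to $v=\Phi(v)$, where

$$\Phi(v)=(I-L^{-1}B)^{-1}L^{-1}\big[\mathbf 1_\Omega\big(Bh-Lh+\mathcal N_1(t,h+v)\big)\big].$$

**Step 3: the fixed point.** Let $p_0=\min(p,2)>1$. Taylor's theorem for $|u|\le1$ and the growth bound for $|u|\ge1$ give

$$|\mathcal N_1(t,u)|\le C|u|^p+C\,\mathbf 1_{t\le T_0}|u|^{p_0}.$$

Since $pq'=q$, we have $\||u|^p\|_Y=\|u\|_X^p$. Hölder's inequality on the bounded set $\Omega\cap\{t\le T_0\}$ handles the second term. So, for $u\in X$,

$$\|\mathcal N_1(t,u)\|_Y\le C\big(\|u\|_X^p+\|u\|_X^{p_0}\big).$$

The map $u\mapsto\mathcal N_1(t,u)$ is continuous from $X$ to $Y$. This follows from dominated convergence, because a convergent sequence in $X$ has an almost everywhere convergent subsequence dominated by an element of $X$.

By Lemma 6, $\Phi$ is continuous and maps bounded sets to relatively compact sets. For small $\varepsilon$ and $\|v\|_X\le1$,

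$$\|\Phi(v)\|_X\le C_1\varepsilon+C_1\|v\|_X^{p_0}.$$

Hence $\Phi$ preserves the ball $\|v\|_X\le2C_1\varepsilon$ when $\varepsilon$ is small. Schauder's theorem gives a fixed point $v$.

**Step 4: the weights.** The bracket in (15) belongs to $Y$. By Lemma 6, the same function $v$ lies in $X_\gamma$ for every $\gamma<\gamma_{p+1}$. On $\Omega$ we have

$$1+|\phi(t)^2-|x|^2|\le C\Lambda,$$

and $h$ is bounded with compact support. So $u=h+v$ has the asserted integrability for every $0\le\gamma<\gamma_{p+1}$. ∎
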